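\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sm}[1]{\mathcal{S}(#1)}
\newcommand{\se}[2]{\mathcal{E}_{#1}(\mathcal{S}(#2))}
\newcommand{\one}{\mathbf{1}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}}

\title{\bf The Exponents for Which the Complete Graph\\ Minimizes the $p$-Seidel Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $p$-Seidel energy of a graph is $\sum_i|\lambda_i|^p$, where the $\lambda_i$ are the eigenvalues of its Seidel matrix. For $K_n$ it equals $(n-1)^p+n-1$. Akbari, Einollahzadeh, Karkhaneei and Nematollahi proved Haemers' conjecture that this is the minimum over all graphs of order $n$ when $p=1$, and they came within $1$ of this bound for every $p\in(0,2)$. We find the exact range of exponents: for $p\in(0,2)$, the complete graph is a minimizer in every order if and only if $p\ge p^*=0.5091\ldots$, where $4\cdot5^{p^*/2}=4^{p^*}+4$. Up to switching, the pentagon is the only exception with $p\ge\frac12$. We also show that $K_n$ is a minimizer whenever $3/\ln n\le p<2$, and that this fails for large $n$ if $3$ is replaced by $0.4$.
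\end{abstract}

\section{Introduction and Terminology}

All graphs below are finite and simple. We write $K_n$, $C_n$ and $P_n$ for the complete graph, the cycle and the path of order $n$. The symbols $I$, $J$ and $\one$ stand for the identity matrix, the all-ones matrix and the all-ones vector.

Let $G$ be a graph of order $n$ with adjacency matrix $A$. Its \textit{Seidel matrix} is $\sm G=J-I-2A$. We order the eigenvalues of $\sm G$ so that $|\lambda_1|\ge\cdots\ge|\lambda_n|$, and we put $x_i=\lambda_i^2$. For $p>0$, the \textit{$p$-Seidel energy} of $G$ is $\se pG=\sum_i|\lambda_i|^p$. \textit{Switching} at a set of vertices interchanges edges and non-edges between that set and the remaining vertices. Two graphs are \textit{S-equivalent} if they are isomorphic after a switching, and \textit{SC-equivalent} if one of them is S-equivalent to the other or to its complement. SC-equivalent graphs have the same numbers $x_i$. We always have
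\[
\sum_{i=1}^n x_i=n(n-1),\qquad x_1\le(n-1)^2,
\]
and $x_1=(n-1)^2$ only if $G$ is SC-equivalent to $K_n$.

This paper concerns the inequality
\begin{equation}\label{main}
\se pG\ \ge\ \se p{K_n}=(n-1)^p+n-1,\qquad 0<p<2 .
\end{equation}
The case $p=1$ was conjectured by Haemers \cite{Ham}. Ghorbani \cite{gho} showed that a graph satisfies \eqref{main} for all $p\in(0,2)$ if and only if $|\det\sm G|\ge n-1$, so some restriction on $p$ is necessary. Akbari, Einollahzadeh, Karkhaneei and Nematollahi \cite{aekn} proved the conjecture, with equality only for graphs SC-equivalent to $K_n$. For general $p\in(0,2)$ they obtained the weaker bound $\se pG>(n-1)^p+n-2$. Later work on the case $p=1$ includes a short proof \cite{short}, an extension to all real symmetric matrices with zero diagonal \cite{ein}, and a better bound for graphs that are not SC-equivalent to $K_n$ \cite{on}. Guterman and Saha \cite{gs} recently studied the minimum for $p>2$ and the maximum for $p<2$. To our knowledge, \eqref{main} has not been proved for all graphs for any $p<1$.

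Let $p^*=0.5091\ldots$ be the root in $(0,2)$ of the equation $4\cdot5^{p/2}=4^p+4$. Our main results are the following two theorems.

\begin{theorem}\label{thm1}
Let $G$ be a graph of order $n$ that is SC-equivalent neither to $K_n$ nor to $C_5$. Then
\[
\se pG>(n-1)^p+n-1\qquad\text{for every } p\in[\tfrac12,2).
\]
The graph $C_5$ satisfies \eqref{main} exactly when $p\ge p^*$, with equality only at $p^*$. Consequently, \eqref{main} holds for all graphs if and only if $p^*\le p<2$.
\end{theorem}

\begin{theorem}\label{thm2}
\begin{itemize}
\item[(i)] If $n\ge2$ and $3/\ln n\le p<2$, then every graph of order $n$ satisfies \eqref{main}, with equality only if it is SC-equivalent to $K_n$.
\item[(ii)] For every sufficiently large $n$, some graph of order $n$ violates \eqref{main} for all $p\le0.4/\ln n$. For infinitely many $n$, some graph of order $n$ violates it for all $p\le1/\ln n$.
\end{itemize}
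\end{theorem}

Thus the threshold in Theorem \ref{thm1} is exact, and the threshold for a given large order $n$ is determined up to a constant factor. We do not determine that constant. The proofs involve no computer search. The range $1<p<2$ already follows from \cite{aekn} together with Lemma \ref{mono} below, so the substance of both theorems lies in the range $p<1$.

We borrow two tools from \cite{aekn}. The first, which is traced there to Kleme\v s \cite{kle}, is the formula $\alpha^{p/2}=C_p\int_0^\infty\ln(1+\alpha t)\,t^{-1-p/2}\,dt$, valid for $\alpha\ge0$ and $0<p<2$ with a constant $C_p>0$. For nonnegative numbers $\alpha_i,\beta_j$ it gives
\begin{equation}\label{comp}
\prod_i(1+\alpha_it)\ge\prod_j(1+\beta_jt)\ \text{ for all }t>0
\quad\Longrightarrow\quad \sum_i\alpha_i^{p/2}\ge\sum_j\beta_j^{p/2}.
\end{equation}
The second is Theorem \ref{CB} below. Our additional ingredient is a study of the eigenvalues in $(-1,1)$, which are the only obstacle to \eqref{main}. We pass to an induced subgraph that has at least as many of them but has no eigenvalue $\pm1$. The integrality of two determinants then forces its other eigenvalues to be large. The way we exploit integrality is in the spirit of the auxiliary function method of Smyth \cite{smy}.

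\section{Main Theorems}

An \textit{odd pair} of $G$ is an ordered pair $(X,Y)$ of disjoint $2$-subsets of vertices joined by an odd number of edges. The number $s(G)$ of odd pairs is invariant under SC-equivalence. The following inequality is obtained by summing the bounds in Lemmas 4 and 7 of \cite{aekn} (numbered as in the arXiv version).

\begin{theorem}[\cite{aekn}]\label{CB}
For every graph $G$ of order $n\ge4$ and every $t>0$,
\[
\prod_{i=1}^n(1+tx_i)\ge1+n(n-1)t(1+t)^{n-2}+4s(G)t^2(1+t)^{n-4}.
\]
\end{theorem}

In particular $x_{n-1}>0$. Call a Seidel eigenvalue $\lambda$ \textit{small} if $|\lambda|<1$ and \textit{large} if $|\lambda|>1$. Let $k(G)$ be the number of small eigenvalues, and put
\[
D_G(p)=\se pG-(n-1)^p-(n-1).
\]
Our first lemma is a sign-change argument, closely related to the theorem of Ghorbani \cite{gho}.

\begin{lemma}\label{mono}
Let $G$ be a graph of order $n$ that is not SC-equivalent to $K_n$.
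\begin{itemize}
\item[(a)] If $k(G)=0$, then $D_G(p)>0$ for all $p\in(0,2)$.
\item[(b)] If $0<p<p'<2$ and $D_G(p)\ge0$, then $D_G(p')>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Here $n\ge4$ and $1<x_1<(n-1)^2$. Let $\nu(y)$ be the number of $x_i$ exceeding $y$, minus the corresponding number for $K_n$. Then
\[
D_G(p)=\frac p2\int_0^\infty\nu(y)\,y^{p/2-1}dy,\qquad\int_0^\infty\nu(y)\,dy=0.
\]
Moreover $\nu\le0$ on $[0,1)$, $\nu\ge0$ on $[1,x_1)$, $\nu=-1$ on $[x_1,(n-1)^2)$, and $\nu=0$ afterwards.

(a) Now $\nu=0$ on $[0,1)$. Hence $\nu(y)(y^{p/2-1}-x_1^{p/2-1})$ is nonnegative and has a positive integral.

(b) The function $y^{p'/2-1}$ is an increasing, strictly concave function of $y^{p/2-1}$. Taking a secant, we find $\alpha>0$ and $\beta$ such that $y^{p'/2-1}-\alpha y^{p/2-1}-\beta$ is positive on $(1,x_1)$ and negative outside $[1,x_1]$. Integration against $\nu$ gives $D_G(p')/p'>\alpha D_G(p)/p$.
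\end{proof}

\begin{lemma}\label{core}
Let $G$ have order at least $2$ and $k(G)\ge1$. Then $G$ has an induced subgraph $H$ of order at least $5$ such that $k(H)\ge k(G)$ and neither $1$ nor $-1$ is an eigenvalue of $\sm H$.
\end{lemma}
\begin{proof}
Let $H$ be a smallest induced subgraph of order at least $2$ with $k(H)\ge k(G)$. A graph of order $2$, $3$ or $4$ is either SC-equivalent to a complete graph or has Seidel spectrum $\{\pm1,\pm\sqrt5\}$. So $H$ has order at least $5$.

Suppose that $\sm Hw=w$ and $w_v\neq0$ for a vertex $v$. The vector $w$ lies in the kernel of $\sm H-I$ and spans a complement of the hyperplane $\{u:u_v=0\}$. Therefore deleting $v$ preserves the number of eigenvalues less than $1$. By interlacing, it does not increase the number of eigenvalues that are at most $-1$. Hence $k(H-v)\ge k(H)$, a contradiction. The eigenvalue $-1$ is excluded by passing to the complement.
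\end{proof}

The next lemma uses two classical facts. A graph with at least two vertices and no induced $P_4$ has a pair of twins, that is, two vertices with the same neighbors among the other vertices \cite{cls}. A symmetric integer matrix with even diagonal and determinant $\pm1$ has signature divisible by $8$ \cite[Chapter V]{ser}.

\begin{lemma}\label{arith}
Let $H$ be a graph of order $r\ge5$ with no Seidel eigenvalue $\pm1$. Let $1+z_1\ge\cdots\ge1+z_l$ be the squares of its large eigenvalues, so that $l=r-k(H)$. Then there is a positive integer $\Delta$ with
\begin{equation}\label{prod}
z_1z_2\cdots z_l\ge4^{r-1}\Delta
\end{equation}
such that the following hold.
\begin{itemize}
\item[(a)] $H$ has an induced subgraph S-equivalent to $C_5$. In particular $l\ge4$ and $z_4\ge4$.
\item[(b)] If $r$ is even, then $\Delta\ge4$. If $k(H)\ge2$ and $r\le11$, then $\Delta\ge3$.
\item[(c)] If $k(H)\ge2$, then either $r\ge8$, or $r=7$ and $l=5$.
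\end{itemize}
\end{lemma}
\begin{proof}
Switch so that some vertex $v$ is isolated. Let $A$ and $\bar A$ be the adjacency matrices of $H-v$ and of its complement. Clearing the row and the column of $v$ by elementary operations gives the congruences
\begin{equation}\label{cong}
I+\sm H\cong(1)\oplus(-2A),\qquad I-\sm H\cong(1)\oplus(-2\bar A)
\end{equation}
over $\mathbb Z$. So $\Delta=|\det A\det\bar A|$ is a positive integer and $|\det(\sm H^2-I)|=4^{r-1}\Delta$. Each small eigenvalue contributes a factor at most $1$ to this determinant, and \eqref{prod} follows.

(a) Twins in $H-v$ would give two equal rows in $A$ or in $\bar A$. Hence $H-v$ has an induced $P_4$. Together with $v$ it forms $P_4\cup K_1$, which becomes $C_5$ after switching at the two ends of the path. The Seidel spectrum of $C_5$ is $\{0,\pm\sqrt5,\pm\sqrt5\}$, so interlacing gives the last assertion.

(b) A symmetric integer matrix with zero diagonal has even rank modulo $2$. If $r$ is even, then $\det A$ and $\det\bar A$ are therefore even, and $\Delta\ge4$.

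Now let $r\le11$ be odd and $k(H)\ge2$. Let $\pi$ and $\bar\pi$ be the numbers of positive eigenvalues of $A$ and $\bar A$. By \eqref{cong}, they count the Seidel eigenvalues below $-1$ and above $1$, respectively. Thus $\pi+\bar\pi=l\le r-2$, and $\pi,\bar\pi\ge2$ by (a). By symmetry, assume that $\pi\le(r-3)/2$. The signature $2\pi-(r-1)$ of $A$ then lies between $-6$ and $-2$, so $|\det A|\ne1$. If $\det A$ is even, then $A$ has corank at least $2$ modulo $2$, so $4$ divides $\det A$. Hence $|\det A|\ge3$.

(c) Since $l\ge4$, it is enough to exclude $l=4$ with $r\in\{6,7\}$. We have $\sum z_i\le r(r-1)-4$, so $\prod z_i\le6.5^4<4\cdot4^5$ if $r=6$, and $\prod z_i\le9.5^4<3\cdot4^6$ if $r=7$. Both contradict \eqref{prod} and (b).
\end{proof}

Lemmas \ref{core} and \ref{arith}(a) show that a graph of order at least $2$ with a small eigenvalue contains $C_5$ up to switching. This is closely related to the known fact that cographs have no Seidel eigenvalue in $(-1,1)$, due to Li, Wang and Brunetti; see \cite[Theorem 8.1]{survey}.

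For $0\le b\le\frac18$ define
\[
\Psi_b(x)=x^{1/4}-1-b\ln x,\qquad\Phi_b(G)=\sum_{x_i>1}\Psi_b(x_i).
\]
On $[1,\infty)$ the function $\Psi_b$ is increasing and concave, it is a convex function of $\ln x$, and $\Psi_b(1)=0$.

\begin{lemma}\label{transfer}
Let $H$ be an induced subgraph of a graph $G$ of order $n$. Let $1+z_1\ge\cdots\ge1+z_l$ be the squares of the large eigenvalues of $H$, and put $W=z_2+\cdots+z_l$. If $(n-1)^2-W\ge1$, then
\[
\Phi_b(G)\ge\Psi_b\big((n-1)^2-W\big)+\sum_{i=2}^l\Psi_b(1+z_i).
\]
\end{lemma}
\begin{proof}
Put $u_i=\max\{x_i-1,0\}$, and put $z_i=0$ for $i>l$. The singular values of a matrix dominate those of a submatrix, so $u_1\ge u_i\ge z_i$. For $i=2,\ldots,n$ in turn, replace $(u_1,u_i)$ by $(u_1+u_i-z_i,z_i)$. By concavity, no step increases $\sum_j\Psi_b(1+u_j)$. Initially $\sum_ju_j\ge n(n-2)$, so at the end $1+u_1\ge(n-1)^2-W$.
\end{proof}

Next we bound the contribution of the small eigenvalues. For $b>0$ let
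\[
T_b(n)=\sqrt{n-1}-b\ln\big(n(n-1)\big),\qquad\kappa_b=1+4b\ln(1.482\,b).
\]
We shall use $0<\kappa_{1/8}<0.157$ and $0<\kappa_{1/16}<0.406$.

\begin{lemma}\label{small}
If $G$ has order $n$, $k=k(G)\ge2$ and $0<b\le\frac18$, then
\[
D_G(\tfrac12)\ge\Phi_b(G)-T_b(n)-(k-1)\kappa_b .
\]
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{log}
\ln(1+w)\le1.482\,w^{1/4}\qquad(w\ge0).
\end{equation}
At a point where $w^{-1/4}\ln(1+w)$ is largest, $\ln(1+w)=4w/(1+w)$. The difference of these two sides vanishes at $0$, has derivative $(w-3)/(1+w)^2$, and is negative at $49$. So the maximum is attained at some $w>49$, and it equals $4w^{3/4}/(1+w)<4\cdot49^{3/4}/50<1.482$.

Let $\Pi$ be the product of the $x_i$ that exceed $1$. Since $1+tx\le(1+t)x$ for $x\ge1$, Theorem \ref{CB} gives
\[
\prod_{x_i<1}(1+tx_i)\ge\frac{n(n-1)}{\Pi}\,t(1+t)^{k-2}\ge\frac{n(n-1)}{\Pi}\,t^{k-1}.
\]
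Choose $t=(1.482\,b)^{-4}$. Then $b\ln t=1-\kappa_b$, and $x^{1/4}\ge b\ln(1+tx)$ by \eqref{log}. Hence
\[
\sum_{x_i<1}x_i^{1/4}\ge b\ln\big(n(n-1)\big)-b\ln\Pi+(k-1)(1-\kappa_b).
\]
The other $x_i^{1/4}$ add up to $n-k+\Phi_b(G)+b\ln\Pi$, and the lemma follows.
\end{proof}

\begin{lemma}\label{tangent}
Put $c_{1/8}=0.25$ and $c_{1/16}=0.38$. There are numbers $a_{1/8}>0.294$ and $a_{1/16}>0.304$ such that, for $b\in\{\frac18,\frac1{16}\}$,
\begin{align*}
\Psi_b(z+1)&\ge a_b\ln(z/4)+c_b&&(z>0),\\
\Psi_b(z+12)&\ge a_b\ln(z/4)+c_b+0.2&&(z\ge4).
\end{align*}
\end{lemma}
\begin{proof}
For $d\ge1$, $\Psi_b(z+d)$ is a convex function of $\ln z$. Its tangent at $z_0$ gives $\Psi_b(z+d)\ge a\ln(z/4)+c$, where
\[
a=\frac{z_0}{z_0+d}\Big(\frac{(z_0+d)^{1/4}}4-b\Big),\qquad c=\Psi_b(z_0+d)-a\ln(z_0/4).
\]
We use four such tangents:
\[
\begin{array}{ccc|cc}
b&d&z_0&a&c\\ \hline
1/8&1&9.5&0.29407\ldots&0.2518\ldots\\
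1/8&12&21&0.30176\ldots&0.4593\ldots\\
1/16&1&6.5&0.30438\ldots&0.3811\ldots\\
1/16&12&18&0.31355\ldots&0.6561\ldots
\end{array}
\]
Let $a_b$ be the slope in the row with $d=1$. The slope in the row with $d=12$ is larger, and $\ln(z/4)\ge0$ for $z\ge4$. This proves both inequalities.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
We have $D_{C_5}(p)=4\cdot5^{p/2}-4^p-4$, which is negative at $0.5091$ and positive at $0.5092$. By Lemma \ref{mono}(b), this function has a unique zero $p^*$ in $(0,2)$, and it is negative before $p^*$ and positive after it.

Now let $G$ be as in the theorem. By Lemma \ref{mono}, it suffices to prove $D_G(\frac12)>0$ when $k(G)\ge1$.

\medskip\noindent\textbf{Case 1: $k(G)=1$.}
By Lemmas \ref{core} and \ref{arith}(a), $G$ has an induced subgraph S-equivalent to $C_5$. In particular $n\ge6$. Apply Lemma \ref{transfer} to this subgraph, with $b=0$ and $W=12$. Since $\se{1/2}G\ge n-1+\Phi_0(G)$, we get
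\[
D_G(\tfrac12)\ge3\cdot5^{1/4}-4-\Big(\sqrt{n-1}-\big((n-1)^2-12\big)^{1/4}\Big).
\]
The bracket decreases with $n$ and is less than $0.34$ at $n=6$, whereas $3\cdot5^{1/4}-4>0.48$.

\medskip\noindent\textbf{Case 2: $k(G)\ge2$.}
Take $H$ from Lemma \ref{core}, put $k=k(H)\ge k(G)$, and use the notation $r,l,z_i,\Delta$ of Lemma \ref{arith}. Then $r\ge7$. Choose $b=\frac1{16}$ if $r=7$ and $b=\frac18$ if $r\ge8$, and omit the subscript $b$ from now on. Put
\[
\Sigma=lc+a\ln(4^{k-1}\Delta).
\]
By \eqref{prod}, $\sum_{i=1}^l\big(a\ln(z_i/4)+c\big)\ge\Sigma$.

\medskip\noindent\textbf{Claim.} $\Phi(G)-T(n)\ge\Sigma-T(r)$.

\smallskip\noindent If $n=r$, this follows from the first inequality of Lemma \ref{tangent}. Let $n>r$ and $W=z_2+\cdots+z_l$. We have $z_1+W\le r(r-1)-l$, and $r+l\ge12$ by Lemma \ref{arith}(a),(c). Therefore $r^2-W\ge z_1+12$. Since $(n-1)^2\ge r^2$, concavity gives
\[
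\Psi\big((n-1)^2-W\big)-\Psi\big((n-1)^2\big)\ge\Psi(r^2-W)-\Psi(r^2)\ge\Psi(z_1+12)-\Psi(r^2).
\]
As $z_1\ge4$, Lemmas \ref{transfer} and \ref{tangent} now yield
\[
\Phi(G)\ge\Sigma+0.2+\Psi\big((n-1)^2\big)-\Psi(r^2).
\]
The claim follows because $T(n)\le1+\Psi((n-1)^2)$ and
\[
1+\Psi(r^2)-T(r)<\sqrt r-\sqrt{r-1}\le\sqrt7-\sqrt6<0.2 .
\]

By the claim and Lemma \ref{small}, it remains to show that
\begin{equation}\label{last}
\Sigma-(k-1)\kappa>T(r).
\end{equation}
If $r=7$, then $l=5$, $k=2$ and $\Delta\ge3$. The left side of \eqref{last} exceeds $1.9+0.304\ln12-0.406>2.24$, while $T(7)<2.22$.

If $r\ge8$, then $c=\frac14$ and $a\ln4-\kappa>0.294\ln4-0.157>\frac14$. So the left side of \eqref{last} is at least $\frac{r-1}4+0.294\ln\Delta$. The function $f(r)=\frac{r-1}4-T(r)$ is increasing for $r\ge5$, and
\[
f(8)>-0.393,\qquad f(9)>-0.294,\qquad f(12)>0.
\]
This settles $r\ge12$. For the remaining orders we use Lemma \ref{arith}(b): if $r=8$, then $0.294\ln\Delta\ge0.294\ln4>0.407$, and if $9\le r\le11$, then $0.294\ln\Delta\ge0.294\ln3>0.322$. Thus \eqref{last} holds for all $r\ge7$. \QEDB

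\medskip
For Theorem \ref{thm2} we need two more lemmas. The first shows that a graph with few odd pairs can be made very sparse.

\begin{lemma}\label{stab}
Let $G$ have order $n\ge404$, and suppose that $4s(G)<n^{5/3}(n-1)$. Then $G$ is SC-equivalent to a graph with $m$ edges, where $2m<0.34\,n^{-1/3}(n-1)$.
\end{lemma}
\begin{proof}
For distinct vertices $u,v$, let $s_{uv}$ be the number of ordered pairs $(y,z)$ such that $(\{u,y\},\{v,z\})$ is an odd pair. The numbers $s_{uv}$ add up to $4s(G)$, so we may fix $u,v$ with $s_{uv}<n^{2/3}$.

Switch so that $u$ is isolated. Divide the other $n-2$ vertices into the neighbors $U$ and the non-neighbors $U'$ of $v$. For $y\in U$ and $z\in U'$, exactly one of $(y,z)$ and $(z,y)$ is counted by $s_{uv}$. Hence $|U||U'|<n-3$, so $U$ or $U'$ is empty. In the second case, take the complement and switch at $u$. We may therefore assume that both $u$ and $v$ are isolated.

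If this graph has $m$ edges and $h$ non-isolated vertices, then $h\le2m=s_{uv}<n^{2/3}$. Thus $n-h-1>0.86\,n$. Every edge forms two odd pairs with each ordered pair of distinct isolated vertices, so
\[
2m(0.86\,n)^2\le2m(n-h)(n-h-1)\le s(G)<\tfrac14n^{5/3}(n-1).
\]
The lemma follows, since $4\cdot0.86^2\cdot0.34>1$.
\end{proof}

The second shows that, for a sparse graph, a small determinant forces the product of the $n-1$ largest singular values to be large.

\begin{lemma}\label{adjugate}
Let $G$ have order $n$ and exactly $h$ non-isolated vertices, where $1\le h\le n-1$. Put $\delta=|\det\sm G|$ and $P=|\lambda_1\cdots\lambda_{n-1}|$. Then
\[
hP\ge(n-1-h)(n-1-h-\delta).
\]
\end{lemma}
\begin{proof}
Write $\sm G=J-M$ with $M=I+2A$. The integer $d=\det M$ is odd. Let $u$ be the indicator vector of the non-isolated vertices, and let $\sigma=u^TM^{-1}u$. Then $u^TM^{-1}\one=\sigma$ and $\one^TM^{-1}\one=n-h+\sigma$. The formulas for a rank one perturbation give
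\begin{equation}\label{det}
\delta=|d|\,|n-1-h+\sigma|
\end{equation}
and
\[
\adj(M-J)=d\big((1-n+h-\sigma)M^{-1}+M^{-1}JM^{-1}\big).
\]
Hence $u^T\adj(M-J)u=-d\sigma(n-1-h)$. The operator norm of this adjugate is $P$, so $hP\ge|d\sigma|(n-1-h)$. Finally, \eqref{det} implies $|d\sigma|\ge|d|(n-1-h)-\delta\ge n-1-h-\delta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
(i) Let $G$ be a graph of order $n$ that is not SC-equivalent to $K_n$. By Lemma \ref{mono}, we may assume that $k(G)\ge1$, and it suffices to prove $D_G(p)>0$ for $p=3/\ln n$. If $p\ge\frac12$, this follows from Theorem \ref{thm1}, since $3/\ln5>p^*$. So let $p<\frac12$, that is, $n\ge404$. Put $N=n-1$ and $\beta=n^{2/3}$. Note that $N^p<e^3$ and $\beta^{p/2}=e$.

\medskip\noindent\textbf{Case 1: $4s(G)\ge\beta nN$.}
Write $(1+t)^2+\beta t=(1+\gamma t)(1+t/\gamma)$ with $\gamma>\beta$, and let
\[
g(t)=(1+t)^{n-4}(1+\gamma t)(1+t/\gamma).
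\]
Then $1/g(t)\ge e^{-(n-2+\beta)t}\ge1-(n-2+\beta)t$. Together with Theorem \ref{CB}, this gives
\[
\prod_{i=1}^n(1+tx_i)\ge1+nNt\,g(t)\ge\big(1+(N^2-\beta)t\big)g(t).
\]
By \eqref{comp}, $\se pG\ge(N^2-\beta)^{p/2}+n-4+e+e^{-1}$. Therefore
\[
D_G(p)\ge e+e^{-1}-3-e^3\beta/N^2>0.08-0.01>0 .
\]

\noindent\textbf{Case 2: $4s(G)<\beta nN$.}
Replace $G$ by the graph given by Lemma \ref{stab}, and keep the notation $h,\delta,P$ of Lemma \ref{adjugate}. Put $\eta=h/N$, $\theta=\delta/N$ and $R=P/N>0$, so that $|\lambda_n|=\theta/R$. Since $n^{-1/3}=e^{-1/p}<0.28\,p$ for $p<\frac12$, we have
\[
0<\eta\le2m/N<0.34\,e^{-1/p}<0.1\,p<0.05 .
\]
Lemma \ref{adjugate} states that $R\ge(1-\eta)(1-\eta-\theta)/\eta$. Hence
\begin{equation}\label{R}
R\ge2.79\,(1-\eta-\theta)\,e^{1/p}.
\end{equation}

The function $\psi(x)=x^p-1-p\ln x$ is nonnegative for $x>0$ and decreasing on $(0,1]$. It satisfies $\psi(x)\ge\frac12(p\ln x)^2$ for $x\ge1$. We can write
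\[
D_G(p)=\Big(\sum_{i<n}\psi(|\lambda_i|)-\psi(N)\Big)+B,\qquad B=p\ln R-1+(\theta/R)^p .
\]
By Lemmas \ref{core} and \ref{arith}(a), $|\lambda_4|\ge\sqrt5$. So the terms $i=2,3,4$ contribute at least $\frac32(p\ln\sqrt5)^2>0.97p^2$. Also $|\lambda_1|\ge\one^T\sm G\one/n=N-4m/n$, whence
\[
\psi(N)-\psi(|\lambda_1|)\le N^p-|\lambda_1|^p\le e^3\frac{4m}{nN}<14\,n^{-4/3}<0.07p^2 .
\]
Thus $D_G(p)>0.9p^2+B$, and it is enough to prove $B\ge-0.9p^2$. Observe that $B=p\ln\theta+\psi(\theta/R)$ if $\theta>0$.

If $\theta\le\frac12$, then $R>e^{1/p}$ by \eqref{R}, and $B>0$. If $\theta\ge e^{-0.9p}$, then $B\ge p\ln\theta\ge-0.9p^2$.

Finally, let $\frac12<\theta<e^{-0.9p}$. As $1-e^{-0.9p}\ge0.72p$ for $p\le\frac12$, inequality \eqref{R} gives $R>pe^{1/p}$. Hence $p\ln R>1+p\ln p>0.63$, and
\[
\psi(\theta/R)\ge\psi(1/R)>e^{-0.63}-1+0.63>0.16 .
\]
Since $p\ln2-0.9p^2\le(\ln2)^2/3.6<0.14$, we get $B>0.16-p\ln2>-0.9p^2$. This proves (i).

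\medskip
(ii) For a positive integer $q$ put
\[
n_q=32q^4-32q^3+16q^2+1 .
\]
Given $n\ge n_1$, choose $q$ with $n_q\le n<n_{q+1}$. Then $q=O(n^{1/4})$ and $n-n_q=O(n^{3/4})$. Let $G$ consist of a clique $Z$ of order $4q^2$, an independent set $X$ of order $q$, a vertex $w$, and isolated vertices that bring the order up to $n$. Join $w$ to all vertices of $X$ and to $q$ vertices of $Z$, and add no other edges. In the notation of Lemma \ref{adjugate}, $h=4q^2+q+1$.

We compute $\delta$ from \eqref{det}. Put $\alpha=8q^2-1$. The block of $M$ on $X$ is $I$. The block on $Z$ is $2J-I$, with determinant $-\alpha$ and inverse $\frac2\alpha J-I$. Eliminating these two blocks leaves, at $w$, the Schur complement
\[
1-4q-4\Big(\frac{2q^2}\alpha-q\Big)=-\frac1\alpha .
\]
Hence $|d|=1$, and the same elimination gives
\[
\sigma=q+\frac{4q^2}\alpha-\alpha\Big(1-2q-\frac{2q}\alpha\Big)^2=q-\alpha(2q-1)^2-4q(2q-1)=h+1-n_q .
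\]
Therefore $\delta=n-n_q$.

The vertices of $G$ fall into five classes of mutual twins, so $n-5$ of the Seidel eigenvalues are $\pm1$. Let $\mu_1\ge\cdots\ge\mu_5$ be the absolute values of the other five. Their product is $\delta$, and $\mu_4>0$. Write
\[
\sm G=J-2J_Z-2A_w+E,
\]
where $J_Z$ is the all-ones block on $Z$, $A_w$ is the adjacency matrix of the star at $w$, and $E$ is diagonal with entries $\pm1$. The matrices $J$ and $J_Z$ have rank one, $\|J_Z\|=4q^2$ and $\|A_w\|=\sqrt{2q}$. So, for an absolute constant $K$,
\[
\mu_1\le n-1,\qquad\mu_2\le Kn^{1/2},\qquad\mu_4\le\mu_3\le Kn^{1/8}.
\]
Raise $\mu_1,\ldots,\mu_4$ to these bounds, and lower $\mu_5$ so that the product remains $\delta$. This does not decrease $\sum\mu_i^p$, because $\mu_5$ is the least of the five numbers. Hence
\[
D_G(p)\le(Kn^{1/2})^p+2(Kn^{1/8})^p+\Big(\frac{n-n_q}{K^3(n-1)n^{3/4}}\Big)^p-4 .
\]
For $p=0.4/\ln n$, the right side is at most
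\[
e^{0.2}+2e^{0.05}+e^{-0.4}-4+o(1)=-0.0057\ldots+o(1).
\]
For $n=n_q$ and $p=1/\ln n$, it equals
\[
e^{1/2}+2e^{1/8}-4+o(1)=-0.084\ldots+o(1).
\]
In both cases $D_G(p)<0$ for large $n$. By Lemma \ref{mono}(b), $D_G$ is then negative at all smaller exponents as well. \QEDB

\medskip
Since $n_{q+1}/n_q\to1$, Theorem \ref{thm2} and its proof have the following consequence for a fixed exponent.

\begin{corollary}
For every $p\in(0,2)$ there is a least positive integer $n(p)$ such that $K_n$ minimizes the $p$-Seidel energy among graphs of order $n$ for all $n\ge n(p)$. It satisfies $n(p)\le\lceil e^{3/p}\rceil$, and $n(p)\ge(1-o(1))e^{1/p}$ as $p\to0$.
\end{corollary}

\end{document}
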